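# The Kähler–Ricci flow on Fano bundles: splitting and the Type I bound from the heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jian and Song proved that tangent flows of the collapsing Kähler–Ricci flow on a Fano bundle split off the base, and that the flow on a $\mathbb P^1$-bundle is Type I with fibre diameter comparable to $\sqrt{T-t}$. We give a short proof of both theorems. Using the maximum principle and one heat kernel bound, we show that the base coordinates have parallel differentials on every smooth blow-up limit, at any scale and around any points. The Type I bound then follows from a single classical blow-up, without any theory of singular limits.

## 1. Introduction

Throughout, $\pi:X^n\to Y^m$, $0<m<n$, is a locally trivial holomorphic fibre bundle between compact connected Kähler manifolds, with Fano fibre $F$. Put $X_q=\pi^{-1}(q)$. Let $\omega(t)$, $0\le t<T$, solve $\partial_t\omega=-\operatorname{Ric}(\omega)$, and assume
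$$[\omega(0)]-2\pi T\,c_1(X)=\pi^*[\eta] \tag{1}$$
for a Kähler form $\eta$ on $Y$. We write $\tau=T-t$ and $\tau_i=T-t_i$. The metric $g=2\omega(\cdot,J\cdot)$ satisfies $\partial_tg=-2\operatorname{Rc}$.

We prove the main results of Jian–Song [JS1, Theorems 1.1, 1.2 and Corollary 1.1].

**Theorem A.** *Every tangent flow at a limiting point at time $T$ is a complete Kähler–Ricci shrinker whose time $-1$ slice splits holomorphically and isometrically as $\mathbb C^m\times Z'$. Here $Z'$ is a normal complex space with klt singularities.*

**Theorem B.** *If $F=\mathbb P^1$, there are $c,C>0$ such that for all $t<T$ and $q\in Y$,*
$$\sup_X|\operatorname{Rm}(g(t))|\le \frac C\tau,\qquad c\sqrt\tau\le\operatorname{diam}_{(X,g(t))}X_q\le\operatorname{diam}(X_q,g(t)|_{X_q})\le C\sqrt\tau .$$

**Corollary.** *If $F=\mathbb P^1$, every tangent flow is the shrinking cylinder $(\mathbb C^m\times\mathbb P^1,\ g_E+(-s)g_{S^2})_{s<0}$, where $\operatorname{Rc}(g_{S^2})=\frac12g_{S^2}$.*

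In [JS1], $X$ and $Y$ are projective and the bundle is Zariski locally trivial. We need neither assumption.

### Previous work

The proof of Theorem A in [JS1] develops spectral theory for the drift Laplacian of a singular shrinker. Theorem B is then obtained from a tangent flow of a second singular limit. This uses Bamler's theory [Ba1–Ba3] and the work of Hallgren–Zhang [HZ].

For ruled surfaces, the Type I bound was proved independently by Xu–Zhang [XZ]. Cifarelli–Conlon–Hallgren–Zhang [CCHZ] treat all collapsing surfaces. Both proofs use orbifold tangent flows.

In [JS2], Jian and Song extend the curvature bound to Kähler–Einstein fibres, using the Li–Yau estimates of [JST] and an analysis of limit spaces and their entropy. They also indicate a second route to Theorem A through a partial $C^0$ estimate. In [JS3] they prove Type I upper bounds for the scalar curvature and the ambient fibre diameter at every finite-time singularity. We neither use nor reprove these extensions.

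All proofs of the curvature bound in Theorem B that I know of pass through possibly singular limit spaces.

### What is new

Call a connected Kähler manifold $(M^n,g_\infty,J_\infty)$, **not necessarily complete**, a *blow-up* if there are $t_i\to T$, $\lambda_i\to\infty$, and embeddings $\psi_i$ into $X$ of open sets exhausting $M$, such that
$$\psi_i^*(\lambda_ig(t_i))\to g_\infty,\qquad \psi_i^*J\to J_\infty\qquad\text{in }C^\infty_{\rm loc}(M).$$
No relation between $\lambda_i$ and $\tau_i$ is assumed. We regard functions on $Y$ as functions on $X$.

**Theorem C.** *Let $M$ be a blow-up, $o\in M$, and $x_i=\psi_i(o)$. Suppose $\pi(x_i)\to q$, and let $w=(w^1,\dots,w^m)$ be holomorphic coordinates centred at $q$. Then a subsequence of*
$$W_i=\sqrt{\lambda_i}\,\bigl(w\circ\psi_i-w(x_i)\bigr)$$
*converges in $C^\infty_{\rm loc}$ to a holomorphic submersion $W:M\to\mathbb C^m$ with $\nabla dW=0$.*

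Theorem C and its proof in Section 4 are the new part of this paper. Applied at the scale of maximal curvature, it gives Theorem B. Applied to the regular part of a tangent flow, it gives Theorem A.

The idea is as follows. The base coordinates and the horizontal derivatives of the Kähler potential are Lipschitz solutions of the heat equation. Near time $T$, such functions are asymptotically jointly Gaussian for the heat kernel measure. If one of them were not asymptotically linear in $w$, it would take arbitrarily many well separated values on a tube of radius $C\sqrt\tau$ around a fibre. Each value uses up volume $c\tau^n$, but the tube has volume only $C\tau^n$.

### Results we quote

Besides standard local formulas and linear elliptic and parabolic theory, Theorems B and C use three classical facts.

**(E1)** *Perelman's logarithmic Sobolev inequality* [Pe, §§3–4]. For $t<T$, $0<\sigma\le T$ and $\int v^2dV_t=1$,
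$$\int v^2\log v^2\,dV_t\le\sigma\int(4|\nabla v|^2+Rv^2)\,dV_t-n\log\sigma+C.$$

**(E2)** *Noncollapsing and compactness* [Pe, §4], [Ha]. Let $t_i\to T$, $\lambda_i\to\infty$ and $x_i\in X$. Suppose the flows $\lambda_ig(t_i+s/\lambda_i)$, $-\lambda_it_i\le s\le0$, have uniformly bounded curvature. Then a subsequence, pointed at $x_i$, converges smoothly to a complete ancient flow that is $\kappa$-noncollapsed at all scales for some $\kappa>0$.

**(E3)** *Ancient surfaces* [Pe, §11.3], [KL, §40]. A complete oriented ancient Ricci flow on a connected real surface, with bounded curvature and $\kappa$-noncollapsed at all scales, is flat or a shrinking round sphere.

Theorem A and the Corollary are statements about tangent flows, so they also need the general description of those objects. It is recalled in Section 6 and used only there.

## 2. Maximum principle estimates

The estimates of this section are essentially known, and we include their proofs. Lemma 1 combines the Schwarz lemma of Song–Tian [ST] with the horizontal estimate of [SSW, FZ], proved by a variant of the argument in [JS1]. Lemma 2 is from [JS2, §3].

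Let $\Box=\partial_t-\Delta$, where $\Delta=\Delta_g=\operatorname{tr}_\omega\sqrt{-1}\partial\bar\partial$. The maximum principle gives $R\ge-C$. A real solution of $\Box u=0$ satisfies
$$\Box u^2=-2|\nabla u|^2,\qquad \Box|\nabla u|^2=-2|\nabla^2u|^2. \tag{2}$$

Fix $q\in Y$ and coordinates $w$ centred at $q$. After multiplying $w$ by a constant, we may trivialize the bundle over the coordinate ball $\{|w|<5\}$. Put
$$N_r=\{|w|\le r\}\times F\subset X,\qquad V_a=\partial/\partial w^a .$$

By (1), there is a volume form $\Omega$ with $T\operatorname{Ric}(\Omega)=\omega(0)-\pi^*\eta$. With $\varphi=\int_0^t\log(\omega^n/\Omega)\,dt'$ we have
$$\omega=\pi^*\eta+\tau\operatorname{Ric}(\Omega)+\sqrt{-1}\partial\bar\partial\varphi .$$

**Lemma 1.** *On $X\times[0,T)$ we have $|\varphi|\le C$ and $\pi^*\eta\le C\omega$. On $N_4\times[0,T)$ we have $|V_a|\le C$.*

*Proof.* Since $\ddot\varphi=-R\le C$, both $\dot\varphi$ and $\varphi$ are bounded above. Put $e=\operatorname{tr}_\omega\pi^*\eta>0$ and $v=\varphi+\tau\dot\varphi+nt$. Then $\partial_tv=n-\tau R$ and $\Delta v=n-e-\tau R$, so $\Box v=e$. Hence $v\ge-C$, and therefore $v$ and $\varphi$ are bounded.

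The parabolic Chern–Lu inequality reads $\Box\log e\le Ae$, where $A>0$ depends only on the curvature of $\eta$. Thus $\Box(\log e-Av)\le0$, and $e\le C$.

The sheaf $E=\pi_*T_X$ is a holomorphic vector bundle on $Y$: over a trivializing open set $U$ it is $T_U\oplus(\mathcal O_U\otimes H^0(F,T_F))$. Fix a Hermitian metric on $E$. Evaluation of vector fields is a holomorphic section $\mathrm{ev}$ of $\pi^*E^*\otimes T_X$. In the Bochner formula for $|\mathrm{ev}|^2$, the Ricci term from $T_X$ cancels the time derivative of the metric. The curvature term from $\pi^*E^*$ is at most $Ce\,|\mathrm{ev}|^2$. So $\Box|\mathrm{ev}|^2\le C|\mathrm{ev}|^2$, and $|\mathrm{ev}|\le C$. Each $V_a$ is a fixed local section of $E$, which proves the last bound. ∎

We record three consequences. First, every smooth function $\zeta$ on $Y$ satisfies $|\nabla\zeta|+|\Delta\zeta|\le C_\zeta$ on $X\times[0,T)$.

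Second, for such a $\zeta$ and a real solution of $\Box u=0$, (2) gives
$$\Box(\zeta^2|\nabla u|^2)\le-2\zeta^2|\nabla^2u|^2+8|\zeta||\nabla\zeta||\nabla u||\nabla^2u|+|\Delta\zeta^2||\nabla u|^2\le C_\zeta|\nabla u|^2. \tag{3}$$

Third, the determinant of a positive Hermitian matrix is at most the product of the determinants of its two diagonal blocks. Hence $\omega^n\le C\,\omega^{n-m}\wedge\pi^*\eta^m$ on $N_4$. By (1), $[\omega(t)]$ restricts to $2\pi\tau\,c_1(F)$ on each fibre. Integrating over the fibres gives, for small $r$,
$$\operatorname{Vol}_{g(t)}\pi^{-1}\bigl(B_\eta(q,r)\bigr)\le Cr^{2m}\tau^{n-m}. \tag{4}$$

**Lemma 2.** *There are smooth complex functions $\theta_1,\dots,\theta_m$ on $N_2\times[0,T)$ such that*
$$\Box\theta_a=0,\qquad \iota_{V_a}\omega=\sqrt{-1}\,\bar\partial\theta_a,\qquad|\theta_a|+|\nabla\theta_a|\le C .$$

*Proof.* On $N_4$, let $\Omega'$ be the product of the Euclidean volume form in $w$ and a volume form on $F$. Write $\eta=\sqrt{-1}\partial\bar\partial\rho$ on the coordinate ball. The function $\Phi=\varphi+\rho-\tau\log(\Omega/\Omega')$ is bounded, and
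$$\omega=\tau\operatorname{Ric}(\Omega')+\sqrt{-1}\partial\bar\partial\Phi,\qquad\partial_t\Phi=\log(\omega^n/\Omega').$$
Put $\theta_a=\partial\Phi/\partial w^a$. The form $\Omega'$ is invariant under translations in $w$, and $\operatorname{Ric}(\Omega')$ is pulled back from $F$. Differentiating the second equation in $w^a$ therefore gives $\Box\theta_a=0$. Contracting the first with $V_a$ gives $\iota_{V_a}\omega=\sqrt{-1}\bar\partial\theta_a$.

On each slice $\{|w|\le4\}\times\{z\}$, the Euclidean Laplacian of $\Phi$ is a constant multiple of $\sum_a|V_a|^2$, so it is bounded. The interior gradient estimate for Poisson's equation gives $|\theta_a|\le C$ on $N_3$.

Let $u$ be the real or imaginary part of $\theta_a$. Let $\zeta$ be a cutoff from the base, equal to $1$ on $N_2$ and supported in the interior of $N_3$. By (2) and (3), $\zeta^2|\nabla u|^2+C_\zeta u^2$ is a subsolution of the heat equation on $N_3$. It is bounded at $t=0$ and on $\partial N_3$, hence everywhere. ∎

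## 3. Heat kernel measures

Let $K(x,t;y,s)$, $s<t$, be the heat kernel of $\Box$. The measures $d\nu_{x,t;s}=K(x,t;\cdot,s)\,dV_s$ are probability measures, and every smooth $u$ satisfies
$$u(x,t)=\int u\,d\nu_{x,t;s}+\int_s^t\!\!\int\Box u\,d\nu_{x,t;r}\,dr. \tag{5}$$
Integrands are always evaluated at the time of the measure.

The next bound is known [Zh]. We recall its proof by Davies' method.

**Lemma 3.** *$K(x,t;y,s)\le C(t-s)^{-n}$ for $0\le s<t<T$.*

*Proof.* Let $u>0$ solve $\Box u=0$ on $[s,t]$, and put $\delta=t-s$. At time $r=s+a\delta$, $0<a<1$, set
$$p=\frac1{1-a},\qquad v^2=\frac{u^p}{\int u^p\,dV_r},\qquad\sigma=\delta a(1-a).$$
Differentiating, and then using (E1) and $R\ge-C$, we get
$$\frac d{dr}\log\|u\|_p=\frac1\delta\Bigl[\int v^2\log v^2-\sigma\!\int(4|\nabla v|^2+Rv^2)\Bigr]-\frac1{p^2}\int Rv^2\le\frac{C-n\log\sigma}\delta .$$
Integration over $s<r<t$ gives $\|u(t)\|_\infty\le C\delta^{-n}\|u(s)\|_1$, which is the claim. ∎

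Call a smooth real function $u$ on $X\times[s_0,T)$ *tame* if $|u|+|\nabla u|+|\Box u|$ is bounded. Applying (5) to $(u-u(x,t))^2$ gives
$$\int|u-u(x,t)|^2\,d\nu_{x,t;s}\le C_u(t-s). \tag{6}$$
The components of a smooth embedding of $Y$ in Euclidean space are tame. Hence also
$$\int d_\eta(\pi(\cdot),\pi(x))^2\,d\nu_{x,t;s}\le C(t-s). \tag{7}$$

Now fix a sequence $(x_i,t_i)$ with $t_i\to T$ and $\pi(x_i)\to q$. After passing to a subsequence, $\nu_{x_i,t_i;t}$ converges weakly to a probability measure $\mu_t$ for every $t<T$. Indeed, a diagonal argument gives this for a sequence of times tending to $T$, and the semigroup property gives it for all earlier times.

By (5) and dominated convergence,
$$\int u\,d\mu_t-\int u\,d\mu_s=\int_s^t\!\!\int\Box u\,d\mu_r\,dr. \tag{8}$$
If $u$ is tame, (5) shows that all limit points of $u(x_i,t_i)$ lie within $C\tau$ of $\int u\,d\mu_t$, for every $t$. So $u_*:=\lim u(x_i,t_i)$ exists. Passing to the limit in (6) and (7) gives
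$$\int|u-u_*|^2\,d\mu_t\le C_u\tau,\qquad\mu_t(X\setminus N_1)\le C\tau. \tag{9}$$

**Lemma 4.** *Let $P\ge0$ be smooth on $X\times[0,T)$ with $\Box P\le C$. There is a number $\bar P$ such that:*

*(a) $\int|P-\bar P|\,d\mu_t\to0$ as $t\to T$;*

*(b) $\limsup_iP(x_i',t_i)\le\bar P$ whenever $d_{g(t_i)}(x_i,x_i')\to0$.*

*Proof.* Replacing $P$ by $P+C\tau$, assume $\Box P\le0$. By (8), $p(t)=\int P\,d\mu_t$ decreases to a limit $\bar P$.

Fix $s<T$, and solve $\Box h=0$ on $X\times[s,T)$ with $h(\cdot,s)=P(\cdot,s)$. By the maximum principle and (2), $P\le h$ and $h$ is tame. By (8), $\int h\,d\mu_t=p(s)$ for all $t\ge s$, so $h_*=p(s)$. Therefore
$$\int|P-\bar P|\,d\mu_t\le\int(h-P)\,d\mu_t+\int|h-h_*|\,d\mu_t+p(s)-\bar P\le2\bigl(p(s)-\bar P\bigr)+C_s\sqrt\tau .$$
Also
$$P(x_i',t_i)\le h(x_i,t_i)+C_s\,d_{g(t_i)}(x_i,x_i')\longrightarrow p(s).$$
Since $p(s)\to\bar P$ as $s\to T$, both claims follow. ∎

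## 4. Proof of Theorem C

Keep the sequence $(x_i,t_i)$ and the measures $\mu_t$. Let $\mathcal H$ be the space of smooth real solutions of $\Box u=0$ on $N_2\times[0,T)$ with $|u|+|\nabla u|$ bounded. It contains $\operatorname{Re}\theta_a$ and $\operatorname{Im}\theta_a$. It also contains the $2m$-dimensional space $\mathcal L$ of real-linear functions of $w$.

Fix a cutoff $\chi$ from the base, equal to $1$ on $N_1$ and supported in the interior of $N_2$. For $u\in\mathcal H$, the function $\chi u$ is tame, and by (3) Lemma 4 applies to $\chi^2|\nabla u|^2$. By polarization,
$$\Gamma(u,u')=\lim_{t\to T}\int\chi^2\langle\nabla u,\nabla u'\rangle\,d\mu_t$$
defines a positive semidefinite bilinear form on $\mathcal H$. Lemma 4(a), the gradient bounds and $\mu_t(N_1)\to1$ give
$$\int\bigl|\langle\nabla(\chi u),\nabla(\chi u')\rangle-\Gamma(u,u')\bigr|\,d\mu_t\to0\qquad(t\to T). \tag{10}$$

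The form $\Gamma$ is positive definite on $\mathcal L$. Indeed, if $0\ne\ell\in\mathcal L$, then some $V_a\ell$ is a nonzero constant, and $|V_a|\le C$ gives $|\nabla\ell|\ge c>0$.

**Proposition 5.** *For every $u\in\mathcal H$ there is $\ell\in\mathcal L$ with $\Gamma(u-\ell,u-\ell)=0$.*

*Proof.* Suppose not. Then there are $\Gamma$-orthonormal $u_0,u_1,\dots,u_{2m}\in\mathcal H$ such that $u_1,\dots,u_{2m}$ is a basis of $\mathcal L$. Define
$$H=(H_0,\dots,H_{2m}):X\times[0,T)\to\mathbb R^{2m+1},\qquad H_j=\chi u_j-(\chi u_j)_* .$$
For $j\ge1$ we have $(\chi u_j)_*=0$, because $w(x_i)\to0$. So on $N_1$, the functions $H_1,\dots,H_{2m}$ are linear coordinates on the base, centred at $q$.

*Step 1. Fix $\xi\in\mathbb R^{2m+1}$. For all $t$ close enough to $T$, there is $y\in N_1$ with $|H(y,t)-\sqrt\tau\,\xi|<\sqrt\tau$.*

This is a form of the central limit theorem. Let $\phi(z,\sigma)$ be the bounded solution of the Euclidean heat equation $\partial_\sigma\phi=\sum_j\phi_{jj}$ whose initial value is a nonzero, nonnegative function in $C_c^\infty(B(\xi,1))$. All derivatives of $\phi$ are bounded, and $\phi(0,1)>0$.

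Fix $t$, and with it $\tau=T-t$. For $t\le s<T$ put
$$G(x,s)=\phi\Bigl(\frac{H(x,s)}{\sqrt\tau},\frac{s-t}\tau\Bigr).$$
The chain rule gives
$$\Box G=\frac1\tau\sum_{j,k}\phi_{jk}\bigl(\delta_{jk}-\langle\nabla H_j,\nabla H_k\rangle\bigr)+\frac1{\sqrt\tau}\sum_j\phi_j\,\Box H_j .$$
By (9), $\int G\,d\mu_s\to\phi(0,1)$ as $s\to T$. The interval $[t,T)$ has length $\tau$, so (8) yields
$$\Bigl|\phi(0,1)-\int G\,d\mu_t\Bigr|\le C\sup_{t\le s<T}\sum_{j,k}\int\bigl|\delta_{jk}-\langle\nabla H_j,\nabla H_k\rangle\bigr|\,d\mu_s+C\sqrt\tau .$$
By (10), the right side tends to $0$ as $t\to T$. Since $\phi$ is bounded and $\mu_t(N_1)\to1$, we have $G(y,t)>0$ for some $y\in N_1$ when $t$ is close to $T$. This means $H(y,t)/\sqrt\tau\in B(\xi,1)$.

*Step 2. There are $L,c>0$ such that, for all $y\in X$ and $T/2\le t<T$, the set*
$$A(y,t)=\bigl\{x\in X:\ |H(x,t-\tau)-H(y,t)|\le L\sqrt\tau,\ \ d_\eta(\pi(x),\pi(y))\le L\sqrt\tau\bigr\}$$
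*has $g(t-\tau)$-volume at least $c\tau^n$.*

By (6), (7) and Chebyshev's inequality, $\nu_{y,t;t-\tau}(A(y,t))\ge\frac12$ for a large fixed $L$. By Lemma 3, this measure has density at most $C\tau^{-n}$.

*Step 3. Counting.* Fix a positive integer $k_0$ and put $\xi_k=((2L+2)k,0,\dots,0)$ for $1\le k\le k_0$. For $t$ close to $T$, Step 1 gives corresponding points $y_1,\dots,y_{k_0}\in N_1$.

On $A(y_k,t)$ we have $|H(\cdot,t-\tau)-\sqrt\tau\,\xi_k|<(L+1)\sqrt\tau$. Hence these sets are pairwise disjoint.

The last $2m$ entries of $\xi_k$ vanish, so $|w(y_k)|\le C\sqrt\tau$. Hence all the sets lie in $\pi^{-1}(B_\eta(q,C'\sqrt\tau))$, with $C'$ independent of $k_0$.

Step 2 and (4), applied at time $t-\tau$, now give $k_0\,c\,\tau^n\le C''\tau^n$, with $c$ and $C''$ independent of $k_0$. This is false for large $k_0$. ∎

**Proof of Theorem C.** Apply the above to $x_i=\psi_i(o)$. Let $D\subset M$ be compact. Since $M$ is connected, $\psi_i(D)$ lies within $g(t_i)$-distance $C_D\lambda_i^{-1/2}$ of $x_i$. By Lemma 1, for large $i$ we have $\psi_i(D)\subset N_1$, and both $W_i$ and $\lambda_i^{-1/2}\psi_i^*V_a$ are uniformly bounded on $D$.

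These maps and vector fields are holomorphic for $\psi_i^*J$. By interior elliptic estimates, a subsequence converges in $C^\infty_{\rm loc}$ to a holomorphic map $W$ and holomorphic vector fields $V_a^\infty$. They satisfy $dW^b(V^\infty_a)=\delta_a^b$. So $W$ is a submersion and the $V_a^\infty$ are pointwise independent.

Apply Proposition 5 to $u=\operatorname{Re}\theta_a$ and $u=\operatorname{Im}\theta_a$, and then apply Lemma 4(b) to $\chi^2|\nabla(u-\ell)|^2$. We obtain complex constants $c_{ab},c'_{ab}$, independent of $D$, such that
$$\sup_{\psi_i(D)}\Bigl|d\Bigl(\theta_a-\sum_b(c'_{ab}w^b+c_{ab}\bar w^b)\Bigr)\Bigr|_{g(t_i)}\to0\qquad\text{at time }t_i.$$
Taking $(0,1)$-parts and using Lemma 2, we get
$$\sup_{\psi_i(D)}\Bigl|\iota_{V_a}\omega(t_i)-\sqrt{-1}\sum_bc_{ab}\,d\bar w^b\Bigr|_{g(t_i)}\to0 .$$
This norm is unchanged if we multiply the one-form by $\sqrt{\lambda_i}$ and the metric by $\lambda_i$. So, with $\omega_\infty=\lim\psi_i^*(\lambda_i\omega(t_i))$,
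$$\iota_{V_a^\infty}\omega_\infty=\sqrt{-1}\sum_bc_{ab}\,d\overline{W^b}.$$
The left side is annihilated by $\nabla^{0,1}$, because $V_a^\infty$ is holomorphic and $\omega_\infty$ is parallel. The right side is antiholomorphic, so it is annihilated by $\nabla^{1,0}$. Thus both sides are parallel. The $m$ forms on the left are independent, so $(c_{ab})$ is invertible. Therefore $\nabla dW=0$. ∎

**From $W$ to a product.** After a complex linear change of the target, $W$ is a Riemannian submersion to Euclidean $\mathbb C^m$. The horizontal lifts of constant vector fields are parallel. They are therefore commuting, real holomorphic Killing fields. If they are complete, their flows define a holomorphic action $\alpha$ of $\mathbb C^m$ by isometries, with $W(\alpha(z,x))=W(x)+z$. The orbits are orthogonal to the level sets of $W$, so
$$\alpha:\mathbb C^m\times W^{-1}(0)\to M \tag{11}$$
is a holomorphic isometry. Its inverse is $x\mapsto\bigl(W(x),\alpha(-W(x),x)\bigr)$.

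## 5. Proof of Theorem B

Let $F=\mathbb P^1$. By (1), every fibre has $g(t)$-area $8\pi\tau$. As in [JS1], we compare this with the area of a limiting sphere.

Take any sequence $(x_i,t_i,\lambda_i)$ as in (E2). Pass to a subsequence for which $q_i=\pi(x_i)$ converges and the flows converge, through embeddings $\psi_i$, to $(M,g_\infty(s))_{s\le0}$. The complex structures are parallel, so we may assume that they converge too. By Theorem C, we may also assume $W_i\to W$.

Each slice $(M,g_\infty(s))$ is a blow-up with the same $\lambda_i$ and $\psi_i$, hence with the same maps $W_i$. So Theorem C shows that $dW$ is parallel for every $s$. The Ricci tensor then annihilates the gradients of the components of $W$, so these gradients do not depend on $s$. Since $M$ is complete, (11) gives
$$(M,g_\infty(s))=\mathbb C^m\times(\Sigma,h(s)),\qquad\Sigma=W^{-1}(0).$$
The surface $(\Sigma,h(s))$ inherits the hypotheses of (E3) from the product.

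The map $\psi_i$ sends the zero set of $W_i$ into the fibre $X_{q_i}$. By the implicit function theorem, over each compact domain in $\Sigma$ this zero set contains, for large $i$, a graph converging smoothly to that domain. The rescaled area of $X_{q_i}$ at $s=0$ is $8\pi\lambda_i\tau_i$. By (E3), there are two cases.

1. *$\Sigma$ is flat.* Being noncollapsed at all scales, it has infinite area. Hence $\lambda_i\tau_i\to\infty$.
2. *$\Sigma$ is a round sphere.* The image of the graph over $\Sigma$ is open and closed in the connected surface $X_{q_i}$, so it is the whole fibre. Hence the rescaled fibres converge smoothly to $\Sigma$, and $8\pi\lambda_i\tau_i\to\operatorname{Area}(\Sigma,h(0))<\infty$.

**Curvature.** Suppose $\tau|\operatorname{Rm}|$ is unbounded. Let $(x_i,t_i)$ maximize it on $X\times[0,T-1/i]$, and put $\lambda_i=|\operatorname{Rm}|(x_i,t_i)$. Then $\lambda_i\tau_i\to\infty$, $\lambda_i\to\infty$ and $t_i\to T$. For $t\le t_i$,
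$$|\operatorname{Rm}|(\cdot,t)\le\frac{\lambda_i\tau_i}{T-t}\le\lambda_i,$$
so (E2) applies. The limit has $|\operatorname{Rm}|=1$ at its base point, which excludes case 1. But $\lambda_i\tau_i\to\infty$ excludes case 2. This contradiction proves $|\operatorname{Rm}|\le C/\tau$.

**Diameter.** Now take arbitrary $x_i\in X$ and $t_i\to T$, and put $\lambda_i=1/\tau_i$. By the curvature bound, (E2) applies. Since $\lambda_i\tau_i=1$, we are in case 2, and $\Sigma$ has area $8\pi$. Thus, along a subsequence,
$$(X,\tau_i^{-1}g(t_i),J,x_i)\longrightarrow(\mathbb C^m\times\mathbb P^1,\ g_E+g_{S^2}), \tag{12}$$
and the fibres $X_{q_i}$ converge smoothly to $\{0\}\times\mathbb P^1$.

The limit is complete, so ambient distances converge on compact sets. The limiting sphere has intrinsic and ambient diameter $\sqrt2\,\pi$. Since the sequence was arbitrary, both diameters of $X_q$, divided by $\sqrt\tau$, tend to $\sqrt2\,\pi$ uniformly in $q$ as $t\to T$.

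On a compact time interval, $g(t)$ is uniformly equivalent to $g(0)$, and the required bounds follow from the compactness of $Y$. This proves Theorem B. ∎

## 6. Proofs of Theorem A and the Corollary

A *limiting point* is a conjugate heat flow based at time $T$, in the sense of [Ba3]. A *tangent flow* at it is an $\mathbb F$-limit of the rescalings $\tau_i^{-1}g(T+\tau_is)$, $\tau_i\to0$, equipped with this conjugate heat flow.

The following facts hold at every finite-time singularity of a compact Kähler–Ricci flow. They involve no fibration and no splitting, and they are also the starting point of [JS1].

**(S1)** [Ba2, Theorem 9.31], [Ba3, Theorems 2.4, 2.5, 2.18, 2.37], [HJ, Theorem 2.5]. The time $-1$ slice $Z$ of a tangent flow is the metric completion of its regular part $\mathcal R$. This is a connected Kähler manifold with a function $f$ satisfying $\operatorname{Rc}+\nabla^2f=\frac12g$, and the tangent flow is the associated self-similar flow. Along a subsequence, the metrics and complex structures converge smoothly on $\mathcal R$. That is, $\mathcal R$ is a blow-up with $t_i=T-\tau_i$ and $\lambda_i=1/\tau_i$.

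**(S2)** [HZ, Theorem B]. With its metric topology, $Z$ is a normal complex space with klt singularities, whose smooth locus is the complex manifold $\mathcal R$.

**Proof of Theorem A.** By (S1) and Theorem C, there is a holomorphic submersion $W:\mathcal R\to\mathbb C^m$ with $\nabla dW=0$. We pass from this to a global product by extending vector fields, as in [JS1, §3.2].

Let $V$ be a parallel holomorphic vector field on $\mathcal R$. We claim that $\operatorname{Re}V$ is complete.

Embed a neighbourhood $U$ of a point of $Z$ as an analytic subset of an open set in $\mathbb C^N$, with coordinates $z_j$. Since $Z$ is normal, the holomorphic functions $Vz_j$ extend from $U\cap\mathcal R$ to $U$. After shrinking $U$, the field $V$ is therefore the restriction of an ambient holomorphic vector field $\widetilde V$.

Let $f_1,\dots,f_l$ generate the ideal of $U$. Each $\widetilde Vf_j$ vanishes on $U\cap\mathcal R$, hence on $U$, so locally $\widetilde Vf_j=\sum_ka_{jk}f_k$. Thus $(f_j)$ solves a linear ODE along the flow lines of $\operatorname{Re}\widetilde V$, and the local flow preserves $U$. It acts by local biholomorphisms of $Z$, so it preserves both $\mathcal R$ and $Z\setminus\mathcal R$.

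An integral curve of $\operatorname{Re}V$ in $\mathcal R$ has constant speed. At a finite endpoint of its interval it therefore converges to a point of $Z$. Near that point it is a trajectory of the local flow just constructed. So the point lies in $\mathcal R$, and the curve extends. This proves the claim.

Now (11) gives $\mathcal R\cong\mathbb C^m\times\mathcal R'$, where $\mathcal R'=W^{-1}(0)$. Passing to metric completions gives an isometry $Z\cong\mathbb C^m\times Z'$. The projection $W$ and the action $\alpha$ extend continuously, and $Z'$ is the zero set of $W$ in $Z$.

Both extensions are holomorphic, by the Riemann extension theorem on the normal spaces $Z$ and $\mathbb C^m\times Z$. Give $Z'$ its reduced analytic structure. Then the map (11) and its explicit inverse show that the isometry is a biholomorphism.

It remains to see that $Z'$ is normal and klt.

- A bounded holomorphic function on the smooth part of an open subset of $Z'$ extends after pullback to the normal space $\mathbb C^m\times Z'$. Restricting to $\{0\}\times Z'$ extends the original function. So $Z'$ is normal.
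- Contract a local generator of a Cartier multiple $kK_Z$ with $(\partial_1\wedge\dots\wedge\partial_m)^{\otimes k}$ and restrict to $Z'$. This gives a local generator of $kK_{Z'}$.
- The product of $\mathbb C^m$ with a log resolution of $Z'$ is a log resolution of $Z$ with the same discrepancies. So $Z'$ is klt.

Finally, the soliton equation on $\mathbb C^m\times\mathcal R'$ gives $f=\frac14|z-z_0|^2+f'$, where $f'$ is a shrinker potential on $\mathcal R'$. Hence the whole self-similar flow splits, with a static Euclidean factor. ∎

**Proof of the Corollary.** If $F=\mathbb P^1$, then $Z'$ is a normal curve, hence smooth. So $Z=\mathcal R$ is complete, and by (S1) it is the pointed smooth limit of $(X,\tau_i^{-1}g(t_i),J,\psi_i(o))$ for any $o\in Z$. By (12), it is the round cylinder. The soliton equation forces $f'$ to be constant, so the flow is $g_E+(-s)g_{S^2}$. ∎
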